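\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of uniqueness]{A short proof of uniqueness for mean field equations with multiple singularities on flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Zhang proved that the mean field equation with positive singular sources on a flat torus $\T$ has a unique solution when the total mass is below an explicit function of $\lambda_1(\T)|\T|$. By a further blow-up argument they found the optimal leading coefficient $8/\pi^2$ as $\lambda_1(\T)|\T|\to0$. We derive both theorems from one explicit criterion. The proof averages $e^u$ over the shortest closed geodesics and treats the resulting one-dimensional problem with an explicit supersolution. It uses no nodal sets, capacities, rearrangements or blow-up analysis.
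\end{abstract}

\maketitle

\section{Introduction}

Mean field equations of Liouville type describe conformal metrics with conical singularities and equilibria of point vortices. On a flat torus $\T=\C/\Lambda$, the uniqueness of their solutions depends on the scale-invariant quantity $\lambda_1(\T)|\T|$, where $\lambda_1(\T)$ is the first positive eigenvalue of $-\Delta$. In the absence of singular sources, after work of Lin--Lucia \cite{LL} and Gui--Moradifam \cite{GM}, Gu--Gui--Hu--Li \cite{GGHL} showed that all solutions are constant if the mass is at most $\min\{8\pi,\lambda_1(\T)|\T|\}$.

This paper concerns the singular problem. Given distinct points $p_1,\dots,p_N\in\T$ and numbers $\beta_1,\dots,\beta_N>0$, consider the equation
\begin{equation}\label{eq:main}
 \Delta u+e^u=\sum_{j=1}^N\beta_j\delta_{p_j}\quad\text{on }\T,
 \qquad e^u\in L^1(\T),
\end{equation}
in the sense of distributions. By Brezis--Merle \cite{BM} and elliptic regularity, a solution is smooth away from the $p_j$, and
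\begin{equation}\label{eq:reg}
 u(z)-\frac{\beta_j}{2\pi}\log|z-p_j|\quad\text{is $C^1$ near }p_j.
\end{equation}
In particular $e^u$ is continuous on $\T$. Throughout the paper we write
\[
 M:=\sum_{j=1}^N\beta_j=\int_\T e^u,
 \qquad
 b:=\frac{4\pi^2}{\lambda_1(\T)|\T|},
 \qquad t_+:=\max\{t,0\}.
\]
Our main result is the following criterion.

\begin{theorem}\label{thm:main}
Suppose that $M<8\pi$ and
\begin{equation}\label{eq:Theta}
 \Theta:=\frac{8M}{\pi^2(8\pi-M)}+\frac{M}{32}\Bigl(b-\frac1b\Bigr)_+<1.
\end{equation}
Then \eqref{eq:main} has exactly one solution.
\end{theorem}

It contains the two uniform uniqueness theorems of Chen and Zhang \cite[Theorems 1.1 and 1.2]{CZ}, in whose notation $M=N\rho$. Let $\kappa=j_{0,1}/2=1.2024\cdots$ be half the first positive zero of the Bessel function $J_0$.

\begin{corollary}[Chen--Zhang]\label{cor:CZ}
Equation \eqref{eq:main} has exactly one solution in each of the following cases:
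\begin{enumerate}
\item[(i)] $\displaystyle M\le\min\Bigl\{4\pi,\frac{8\pi\kappa\lambda_1(\T)|\T|}{4\pi^2+\kappa\lambda_1(\T)|\T|}\Bigr\}$;
\item[(ii)] for some $\varepsilon\in(0,1)$,
\[
 \lambda_1(\T)|\T|\le\delta_\varepsilon:=\frac{\pi^3\varepsilon}{2}
 \qquad\text{and}\qquad
 M\le\frac{8(1-\varepsilon)}{\pi^2}\lambda_1(\T)|\T|.
\]
\end{enumerate}
\end{corollary}

\begin{remark}
In \cite{CZ} the constant $\delta_\varepsilon$ comes from a compactness argument and is not explicit. The examples in \cite[Theorem 1.3(ii)]{CZ} have at least three solutions, with $M=32(1+\varepsilon)/b$ and $b$ large, so the number $32$ in \eqref{eq:Theta} cannot be increased. We neither use nor reprove these examples, or the results of \cite{CZ} on two sources with total mass near $8\pi$.
\end{remark}

The proof of (i) in \cite{CZ} shows that the nodal domains of a Jacobi field are annuli. It then bounds the mass of each annulus in terms of its capacity, by a rearrangement inequality on cyclic covers, and compares the capacities with $\lambda_1(\T)|\T|$. For (ii), a minimization problem over measures and a blow-up analysis on long cylinders are added.

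Here we work with the weight $e^u$ on the whole torus. Normalize the shortest closed geodesics to be horizontal and of length one. A classical mean value inequality gives $e^u\le4\pi^2$, and $4\pi^2$ is the constant in Wirtinger's inequality on these geodesics. The main observation is that, as a result, the horizontal average $w$ of $e^u$ satisfies
\[
 (\log w)''+w\ge0
\]
with no error term. In \cite{CZ} this differential inequality appears only in a blow-up limit. It implies a Poincar\'e inequality on the circle, and Parseval's identity transfers that inequality to $\T$. Every solution is then a nondegenerate local minimum of a coercive functional, which forces uniqueness.

Several ingredients have earlier sources. The mean value inequality (Lemma \ref{lem:sup}) goes back to Bandle \cite{Ba} and Suzuki \cite{Su}. Bounds on a conformal factor were used to estimate eigenvalues by Ammann \cite{Am} and by Barthelm\'e--Erchenko \cite{BE}; on its own, that method would reach only $M=O(b^{-2})$ here. Lemma \ref{lem:interval} is a form of \cite[Lemma 4.2]{CZ}. We give a different proof, with a supersolution modelled on the dilation Jacobi field that appears in \cite[Sections 4 and 6]{CZ}. The computation in Lemma \ref{lem:average} is in the spirit of the classical convexity arguments of Hardy and Carleman for integral means. Besides \eqref{eq:reg} and textbook facts, the proof quotes only Carleman's isoperimetric inequality \eqref{eq:Carleman} and the Moser--Trudinger inequality \eqref{eq:MT}.

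The paper is organized as follows. Section \ref{sec:sup} fixes the normalization and proves the pointwise bound. Section \ref{sec:circle} treats the one-dimensional problem, and Section \ref{sec:torus} passes to the torus. Theorem \ref{thm:main} and Corollary \ref{cor:CZ} are proved in Section \ref{sec:proof}.

\section{Start up: a pointwise bound}\label{sec:sup}

For $a\in\C\setminus\{0\}$, the substitution $u(z)\mapsto u(az)+2\log|a|$ preserves the form of \eqref{eq:main} and the numbers $\beta_j$ and $b$. We may therefore assume that $1$ is a shortest nonzero vector of $\Lambda$, so that $\Lambda=\Z+\Z\tau$ with $\operatorname{Im}\tau>0$. The frequencies of the Fourier modes $e^{i(\xi_1x+\xi_2y)}$ on $\T$, where $z=x+iy$, form the lattice $\Lambda^*=(2\pi i/\operatorname{Im}\tau)\Lambda$. Hence $\lambda_1(\T)=4\pi^2/(\operatorname{Im}\tau)^2$ and $b=\operatorname{Im}\tau=|\T|$. In particular,
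\begin{equation}\label{eq:freq}
 \xi_1\in2\pi\Z\quad\text{and}\quad|\xi|\ge\frac{2\pi}{b}
 \qquad\text{for all }\xi\in\Lambda^*\setminus\{0\}.
\end{equation}
The rectangle $[0,1)\times[0,b)$ is a fundamental domain, and open discs of radius $1/2$ embed in $\T$.

The next estimate is classical \cite{Ba,Su}. We include the usual proof, which shows that positive sources cause no difficulty. It rests on Carleman's inequality \cite{Ca}: if $D\subset\C$ is a smooth Jordan domain and $h$ is harmonic near $\overline D$, then
\begin{equation}\label{eq:Carleman}
 \Bigl(\int_{\partial D}e^{h/2}\Bigr)^2\ge4\pi\int_De^h.
\end{equation}
If $h$ is harmonic in a disc $B$, then \eqref{eq:Carleman} holds for every smooth open set $D\Subset B$, as one sees by filling the holes of each component and summing.

\begin{lemma}\label{lem:sup}
If $M<8\pi$, then every solution of \eqref{eq:main} satisfies
\[
 e^u\le H:=\frac{32M}{8\pi-M}\qquad\text{on }\T.
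\]
\end{lemma}

\begin{proof}
Fix $z_0\in\T$. For $0<r<1/2$ put $B_r=B_r(z_0)$ and $m(r)=\int_{B_r}e^u$. Then $m$ is $C^1$ and $0<m\le M$.

Suppose that $\partial B_r$ contains no $p_j$. Let $h$ be the harmonic function in $B_r$ with boundary values $u$, and set
\[
 q=u-h,\qquad D_t=\{z\in B_r:q(z)>t\},\qquad \mu(t)=\int_{D_t}e^u.
\]
For $t>0$ we have $D_t\Subset B_r\setminus\{p_1,\dots,p_N\}$, because $q=0$ on $\partial B_r$ and $q\to-\infty$ at the sources. Thus $-\Delta q=e^u$ in $D_t$. At each regular value $t>0$, and hence for almost every $t>0$, the divergence theorem and the coarea formula give
\[
 \mu(t)=\int_{\partial D_t}|\nabla q|,
 \qquad
 -\mu'(t)=e^t\int_{\partial D_t}\frac{e^h}{|\nabla q|}.
\]
By Cauchy--Schwarz and \eqref{eq:Carleman}, $-\mu\mu'\ge4\pi e^t\int_{D_t}e^h$. Since $\mu$ is nonincreasing and $0\le\mu\le m(r)$, integration yields
\[
 \frac{m(r)^2}{8\pi}\ge\int_0^\infty e^t\int_{D_t}e^h\,dt
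 =\int_{B_r}(e^u-e^h)_+\ge m(r)-\int_{B_r}e^h.
\]
The circular means of the subharmonic function $e^h$ are nondecreasing, so $\int_{B_r}e^h\le\frac r2\int_{\partial B_r}e^h=\frac r2m'(r)$. Therefore
\[
 rm'(r)\ge\frac{m(r)\,(8\pi-m(r))}{4\pi},
\]
and by continuity this holds for all $r\in(0,1/2)$. Equivalently, the function $m/\bigl(r^2(8\pi-m)\bigr)$ is nondecreasing. Its limit at $r=0$ is $e^{u(z_0)}/8$, and its limit at $r=1/2$ is at most $4M/(8\pi-M)$.
\end{proof}

\section{The Poincar\'e type inequality on the circle}\label{sec:circle}

Call a positive $C^1$ function $w$ on an interval \emph{admissible} if $w'/w+m$ is nondecreasing, where $m$ is a primitive of $w$. This is the integrated form of $(\log w)''+w\ge0$. If $w$ is admissible, then so is $\lambda w$ for every $\lambda\ge1$.

\begin{lemma}\label{lem:interval}
Let $w$ be admissible on $[0,\ell]$, and let $Q=\int_0^\ell w$. If $\ell Q\le8$, then
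\[
 \int_0^\ell wf^2\le\int_0^\ell(f')^2\qquad\text{for all }f\in H_0^1(0,\ell).
\]
\end{lemma}

\begin{proof}
Put $m(y)=\int_0^yw$ and $g=w'/w+m$. Since $g$ is continuous and nondecreasing, there is $s\in[0,1]$ such that
\begin{equation}\label{eq:sign}
 (y-s\ell)\bigl(g(y)-(1-s)Q\bigr)\ge0\qquad\text{for all }y\in[0,\ell].
\end{equation}
Indeed, take a zero of $s\mapsto g(s\ell)-(1-s)Q$ if there is one. Otherwise take $s=0$ if this function is positive, and $s=1$ if it is negative. Define
\[
 \psi(y)=2-(y-s\ell)\bigl(m(y)-(1-s)Q\bigr).
\]
Then $\psi''=-2w-(y-s\ell)w'$, so \eqref{eq:sign} gives
\[
 \psi''+w\psi=-w\,(y-s\ell)\bigl(g-(1-s)Q\bigr)\le0.
\]
For $0<y<\ell$ we have
\[
 -s\ell<y-s\ell<(1-s)\ell,\qquad -(1-s)Q<m(y)-(1-s)Q<sQ.
\]
If the product of the two middle terms is positive, it is therefore less than $s(1-s)\ell Q\le2$. Thus $\psi>0$ in $(0,\ell)$. For $f\in C_c^\infty(0,\ell)$, integration by parts now gives
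\[
 \int_0^\ell\bigl((f')^2-wf^2\bigr)
 \ge\int_0^\ell\Bigl((f')^2+\frac{\psi''}{\psi}f^2\Bigr)
 =\int_0^\ell\Bigl(f'-\frac{\psi'}{\psi}f\Bigr)^2\ge0,
\]
and the lemma follows by density.
\end{proof}

To pass to the circle we cut it at two points where $f$ takes the same value, as in a standard proof of Wirtinger's inequality \cite[Section 7.7]{HLP}.

\begin{lemma}\label{lem:circle}
Let $w$ be admissible on $\R$ and $b$-periodic, with $\int_0^bw=M$ and $Mb\le32$. For every $b$-periodic $f\in H^1_{\mathrm{loc}}(\R)$ there is $c\in\R$ such that
\[
 \int_0^bw\,(f-c)^2\le\frac{Mb}{32}\int_0^b(f')^2.
\]
\end{lemma}

\begin{proof}
After multiplying $w$ by $32/(Mb)\ge1$, we may assume that $Mb=32$. The function
\[
 \sigma(y)=\frac yb+\frac1M\int_0^yw
\]
is an increasing homeomorphism of $\R$ with $\sigma(y+b)=\sigma(y)+2$. Hence $F=f\circ\sigma^{-1}$ is continuous and $2$-periodic. The difference $F(t+1)-F(t)$ is reversed in sign by $t\mapsto t+1$, so it vanishes at some $t_0$.

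Put $y_k=\sigma^{-1}(t_0+k)$. Then $y_2=y_0+b$, and $f$ takes the same value $c$ at $y_0,y_1,y_2$. On each of $[y_0,y_1]$ and $[y_1,y_2]$, the length $\ell$ and the integral $Q$ of $w$ satisfy $\ell/b+Q/M=1$, and so $\ell Q\le Mb/4=8$. Apply Lemma \ref{lem:interval} to $f-c$ on both intervals and add.
\end{proof}

\section{The Poincar\'e type inequality on the torus}\label{sec:torus}

Let $u$ be a solution of \eqref{eq:main}, and set
\[
 W=e^u,\qquad w(y)=\int_0^1W(x+iy)\,dx.
\]
The function $w$ is positive and $b$-periodic, and $\int_0^bw=M$.

\begin{lemma}\label{lem:average}
If $W\le4\pi^2$ on $\T$, then $w$ is admissible.
\end{lemma}

\begin{proof}
Near $p_j=x_j+iy_j$, \eqref{eq:reg} gives $|\nabla W|\le C|x-x_j|^{\gamma-1}$ with $\gamma=\min\{1,\beta_j/(2\pi)\}>0$. This bound is integrable in $x$, so $w\in C^1(\R)$ by dominated convergence.

Now consider a horizontal circle containing no $p_j$; the integrals below are over this circle. Using $u_{yy}=-u_{xx}-W$ and integrating by parts in $x$, we find
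\[
 w''=\int W(u_y^2+u_{yy})=\int Wu_y^2+\int\frac{W_x^2}{W}-\int W^2.
\]
Since $w'=\int Wu_y$, Cauchy--Schwarz gives $\int Wu_y^2\ge(w')^2/w$. The hypothesis and Wirtinger's inequality give
\[
 \int\frac{W_x^2}{W}\ge\frac1{4\pi^2}\int W_x^2\ge\int W^2-w^2.
\]
Hence $w''\ge(w')^2/w-w^2$, that is, $(\log w)''+w\ge0$, except at finitely many heights in each period. As $w'/w+\int_0^yw$ is continuous, it is nondecreasing on $\R$.
\end{proof}

\begin{theorem}\label{thm:gap}
Under the assumptions of Theorem \ref{thm:main}, every solution $u$ of \eqref{eq:main} satisfies
\[
 \int_\T e^u\phi^2\le\Theta\int_\T|\nabla\phi|^2
 \qquad\text{for all }\phi\in H^1(\T)\text{ with }\int_\T e^u\phi=0.
\]
\end{theorem}

\begin{proof}
With $H$ as in Lemma \ref{lem:sup}, we have
\begin{equation}\label{eq:Theta2}
 \Theta=\frac{H}{4\pi^2}+(1-b^{-2})_+\frac{Mb}{32}.
\end{equation}
Thus $W\le H<4\pi^2$, and $w$ is admissible by Lemma \ref{lem:average}. Moreover $H/(4\pi^2)>M/\pi^3>M/32$ and $1+(b-1/b)_+\ge b$, so $Mb/32<\Theta<1$. Hence Lemma \ref{lem:circle} applies to $w$.

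Let $\nu$ be the infimum of $\int_\T|\nabla\phi|^2$ subject to $\int_\T W\phi=0$ and $\int_\T W\phi^2=1$. We must show that $\nu\Theta\ge1$. Since $W$ is bounded and positive almost everywhere, the infimum is positive and attained. A minimizer $\phi$ solves $-\Delta\phi=\nu W\phi$, so $\phi\in H^2(\T)$ and
\begin{equation}\label{eq:high}
 \int_\T(\Delta\phi)^2=\nu^2\int_\T W^2\phi^2\le\nu^2H.
\end{equation}

Let $f(y)=\int_0^1\phi(x+iy)\,dx$, regarded also as a function on $\T$, and let $E=\int_0^b(f')^2$. With $c$ from Lemma \ref{lem:circle}, Cauchy--Schwarz gives
\begin{align*}
 E=\int_\T\nabla\phi\cdot\nabla f&=\nu\int_\T W\phi\,(f-c)\\
 &\le\nu\Bigl(\int_0^bw\,(f-c)^2\Bigr)^{1/2}
 \le\nu\Bigl(\frac{Mb}{32}E\Bigr)^{1/2}.
\end{align*}
Therefore
\begin{equation}\label{eq:low}
 E\le\nu^2\,\frac{Mb}{32}.
\end{equation}

Finally, by \eqref{eq:freq}, every $\xi\in\Lambda^*$ satisfies
\[
 |\xi|^2\le\frac{|\xi|^4}{4\pi^2}\quad\text{if }\xi_1\ne0,
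 \qquad
 |\xi|^2\le\frac{|\xi|^4}{4\pi^2}+(1-b^{-2})_+|\xi|^2\quad\text{if }\xi_1=0.
\]
The Fourier modes of $\phi$ with $\xi_1=0$ add up to $f$. Parseval's identity and \eqref{eq:Theta2}--\eqref{eq:low} therefore give
\[
 \nu=\int_\T|\nabla\phi|^2
 \le\frac1{4\pi^2}\int_\T(\Delta\phi)^2+(1-b^{-2})_+E
 \le\nu^2\Theta.\qedhere
\]
\end{proof}

\section{Proof of uniqueness}\label{sec:proof}

What remains is a standard variational argument. Let $X=\{v\in H^1(\T):\int_\T v=0\}$, with the Hilbert norm $\|v\|=\|\nabla v\|_{L^2}$. The Moser--Trudinger inequality \cite{Mo,Fo} states that
\begin{equation}\label{eq:MT}
 \log\int_\T e^v\le\frac{\|v\|^2}{16\pi}+C(\T)\qquad\text{for all }v\in X.
\end{equation}
Together with Rellich's theorem, it implies that $v\mapsto e^v$ is a smooth map from $X$ to $L^2(\T)$ which takes bounded sets to relatively compact sets.

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
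Let $S$ be the solution of $\Delta S=\sum_j\beta_j\delta_{p_j}-M/|\T|$ with zero average. The function $e^S$ is bounded, and $\int_\T e^{S+v}\ge|\T|$ for $v\in X$ by Jensen's inequality. The formula $u=S+v+\log\bigl(M/\int_\T e^{S+v}\bigr)$ gives a bijection between the solutions of \eqref{eq:main} and the critical points of the smooth functional
\[
 J(v)=\frac12\|v\|^2-M\log\int_\T e^{S+v},\qquad v\in X.
\]
Since $M<8\pi$, \eqref{eq:MT} shows that $J$ is coercive and bounded below. Its gradient is the identity minus a compact map. At a critical point $v_*$, with corresponding solution $u$, Theorem \ref{thm:gap} gives
\[
 D^2J(v_*)(\phi,\phi)
 =\|\phi\|^2-\int_\T e^u\Bigl(\phi-\frac1M\int_\T e^u\phi\Bigr)^2
 \ge(1-\Theta)\|\phi\|^2.
\]
Hence $\langle\nabla J(v),v-v_*\rangle\ge\frac12(1-\Theta)\|v-v_*\|^2$ in an open ball centered at $v_*$, and every orbit of $\dot v=-\nabla J(v)$ that enters this ball converges to $v_*$. By continuous dependence on initial data, the basin of attraction of $v_*$ is open.

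Every forward orbit is bounded, by coercivity. It exists for all $t\ge0$, because $\nabla J$ is bounded on bounded sets. Since $\int_0^\infty\|\nabla J(v(t))\|^2\,dt<\infty$, there are $t_k\to\infty$ with $\nabla J(v(t_k))\to0$. By compactness, a subsequence of $v(t_k)$ converges to a critical point, and the orbit then lies in the basin of that point.

The basins of the critical points thus partition $X$ into nonempty open sets. As $X$ is connected, $J$ has exactly one critical point.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:CZ}]
(i) Put $B=\max\{b,\kappa\}$. The hypothesis reads $M\le8\pi\kappa/(B+\kappa)$. Since $\Theta$ is nondecreasing in $M$ and in $b$,
\[
 \Theta\le\frac{8\kappa}{\pi^2}\cdot\frac1B
 +\frac{\pi\kappa}{4}\cdot\frac{B+1}{B+\kappa}\Bigl(1-\frac1B\Bigr)
 <\frac1B+\Bigl(1-\frac1B\Bigr)=1,
\]
where we used $1<\kappa<\pi^2/8<4/\pi$.

(ii) The hypotheses give $Mb/32\le1-\varepsilon$ and $M<4\pi\varepsilon$. Hence
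\[
 \Theta\le\frac{8}{\pi^2}\cdot\frac{\varepsilon}{2-\varepsilon}+1-\varepsilon<1.
\]
In both cases $M\le4\pi$, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
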